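\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\lcf}{\operatorname{lcf}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\BC}{\operatorname{BC}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\limo}{\lim_{n\to\omega}}

\title{The Asymptotic Centralizer inside the Central Sequence Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

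\begin{abstract}
Let $\omega$ be a free ultrafilter on $\N$. Answering a question of Ueda, Ando and Haagerup proved that $M_\omega=\C$ implies $M'\cap M^\omega=\C$ for every von Neumann algebra $M$ with separable predual. We strengthen the conclusion, weaken the hypothesis, and show that the hypothesis cannot be removed.
(1) For every factor $M$ with separable predual, $M'\cap M^\omega$ is the relative bicommutant of $M_\omega$ in $M^\omega$. In particular, the relative commutant of $M_\omega$ in $M'\cap M^\omega$ is the common center of the two algebras.
(2) The identity $M_\omega'\cap(M'\cap M^\omega)=\cZ(M_\omega)$ holds for all $\sigma$-finite $M$ with predual of density at most $\kappa$ if and only if $\kappa$ is smaller than the lower cofinality $\lcf(\omega)$ of $\omega$.
(3) Ueda's question has a positive answer in densities below $\max(\mathfrak p,\lcf(\omega))$, and a negative answer in general: for every $\omega$ there is a $\sigma$-finite type III$_1$ factor, with predual of density at most the continuum, such that $M_\omega=\C$ and $M'\cap M^\omega$ is the injective type III$_1$ factor. Under Martin's axiom this density is optimal.
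(4) Every von Neumann algebra with separable predual and the Haagerup property, with any faithful normal state, is the central sequence algebra of a $\sigma$-finite factor with its Golodets state.
\end{abstract}

\tableofcontents

\section{Introduction}

A type II$_1$ factor $M$ has a single algebra of central sequences, the relative commutant $M'\cap M^\omega$ in the tracial ultrapower. Its importance became clear with the work of McDuff \cite{McDuff}. A type III factor has two such algebras. Connes \cite{Connes74} introduced the \emph{asymptotic centralizer} $M_\omega$, made of the sequences that asymptotically commute with all normal functionals. Golodets \cite{Golodets} and Ocneanu \cite{Ocneanu} gave constructions that lead to the \emph{central sequence algebra} $M'\cap M^\omega$, made of sequences that asymptotically commute with all operators. The first algebra is always finite. The second contains it and may be of type III.

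The relation between the two was clarified by Ando and Haagerup \cite{AH}. They showed that the modular group of an ultrapower state $\varphi^\omega$ is the ultrapower of the modular group of $\varphi$. They deduced that $M_\omega$ is the centralizer of the \emph{Golodets state} $\dot\varphi=\varphi^\omega|_{M'\cap M^\omega}$. They then proved the implication
\begin{equation}\label{eq:Ueda}
M_\omega=\C\quad\Longrightarrow\quad M'\cap M^\omega=\C,
\end{equation}
which Ueda had asked about in \cite[\S5.2]{Ueda}, under the assumption that $M_*$ is separable \cite[Theorem 5.2]{AH}.

This theorem has since been refined in two directions. Houdayer and Raum \cite{HR} showed that for a factor with separable predual, $M_\omega$ is diffuse whenever $M'\cap M^\omega\ne\C$. Houdayer, Marrakchi and Verraedt \cite[Corollary 3.7]{HMV} obtained a version for nets: if a $\sigma$-finite factor has no nontrivial centralizing net, then its central sequence algebras are trivial for all cofinal ultrafilters on all directed sets. That hypothesis concerns all ultrafilters at once, so it does not decide \eqref{eq:Ueda} for a given $\omega$. To our knowledge the following questions have remained open.

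\begin{question}
(1) When $M_\omega$ is not trivial, to what extent does it determine $M'\cap M^\omega$?\\
(2) Does \eqref{eq:Ueda} hold for every $\sigma$-finite $M$?\\
(3) Which pairs $(M'\cap M^\omega,\dot\varphi)$ can occur?
\end{question}

In \S\ref{sec:bicomm} we answer (1) for factors with separable predual. We prove (Theorem \ref{thm:bicomm}, Corollary \ref{cor:bicomm}) that
\[
M'\cap M^\omega=(M_\omega'\cap M^\omega)'\cap M^\omega,\qquad
M_\omega'\cap(M'\cap M^\omega)=\cZ(M_\omega)=\cZ(M'\cap M^\omega).
\]
The theorem of Ando and Haagerup is the case $M_\omega=\C$. The main external input is Marrakchi's relative bicentralizer theorem for tensor products \cite{Marrakchi}.

In \S\ref{sec:threshold} we turn to larger algebras. The identity $M_\omega'\cap(M'\cap M^\omega)=\cZ(M_\omega)$ implies \eqref{eq:Ueda}, and we determine exactly how far it extends. It holds whenever the density of $M_*$ is smaller than the coinitiality $\lcf(\omega)$ of the infinite integers of $\N^\N/\omega$, and it fails in density $\lcf(\omega)$ (Theorem \ref{thm:threshold}). The positive half uses the recent solution of Connes' bicentralizer problem by Houdayer and Marrakchi \cite{HM}. Nothing else in the paper depends on that preprint. The link between bicentralizers and centralizers in saturated algebras is known: see \cite[Proposition 3.3]{HI}, and \cite[Proposition 4.35]{AG} for $\aleph_0$-saturated type III$_1$ factors.

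The answer to (2) is negative for every $\omega$, with no set-theoretic assumption (Theorem \ref{thm:Ueda}). The least density of a counterexample lies between $\max(\mathfrak p,\lcf(\omega))$ and $\max(\chi(\omega),\lcf(\omega))$. These bounds agree under Martin's axiom, and whenever $\chi(\omega)\le\lcf(\omega)$. We do not determine the exact value in the remaining cases. For the influence of set theory on relative commutants in norm ultrapowers, see \cite{FPS}.

In \S\ref{sec:Fock} we develop the tool behind the counterexamples. Given an uncountable family of symmetric Markov maps on an algebra $B$, we enlarge $B$ so that exactly the central sequences fixed by these maps and their modular translates survive (Theorem \ref{thm:Fock}). The enlargement is an operator-valued semicircular system of Shlyakhtenko \cite{Shlyakhtenko}, of the Araki--Woods kind studied by Kumar and Wirth \cite{KW}. The Markov maps are not required to commute with the modular group, and this freedom is what lets us destroy all centralizing sequences while keeping central ones.

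In \S\ref{sec:real} we address (3). Every separable algebra with the Haagerup property occurs, with any faithful normal state (Theorem \ref{thm:real}), while a type II$_1$ factor with property (T) and its trace never does (Proposition \ref{prop:T}). The negative statements of \S\ref{sec:threshold} are proved there.

\section{Background and Notation}

We fix a free ultrafilter $\omega$ on $\N$. All states are normal and faithful unless otherwise stated, and subalgebras are unital. For a state $\varphi$ we put $\|x\|_\varphi=\varphi(x^*x)^{1/2}$, $\|x\|^\sharp_\varphi=\varphi(x^*x+xx^*)^{1/2}$ and $[x,\varphi]=x\varphi-\varphi x$. The GNS vector is $\xi_\varphi$, and $\Sp(\Delta_\varphi)$ is the spectrum of the modular operator. By Takesaki's theorem, a $\sigma^\varphi$-invariant von Neumann subalgebra $Q$ is the range of a $\varphi$-preserving normal conditional expectation. Hence $\|[x,\varphi]\|=\|[x,\varphi|_Q]\|$ for $x\in Q$.

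For a $\sigma$-finite $M$, let $\dens(M)$ be the density character of $M_*$. It is also the least infinite cardinal $\kappa$ such that $M$ is generated by at most $\kappa$ elements.

\subsection{The Ocneanu Ultrapower}

Let $\varphi$ be a state on $M$. Let $\mathcal I_\omega$ be the set of bounded sequences with $\limo\|x_n\|^\sharp_\varphi=0$, and let $\mathcal M^\omega$ be its two-sided normalizer in $\ell^\infty(\N,M)$. Then $M^\omega=\mathcal M^\omega/\mathcal I_\omega$ carries the state $\varphi^\omega((x_n)^\omega)=\limo\varphi(x_n)$. The subalgebra $M_\omega$ consists of the classes of sequences with $\limo\|[x_n,\psi]\|=0$ for all $\psi\in M_*$. Whenever $M$ is given, we write
\[
N:=M'\cap M^\omega,\qquad \dot\varphi:=\varphi^\omega|_N .
\]
We use the following results of \cite{AH}, numbered as in the arXiv version. They hold for every $\sigma$-finite $M$.

\begin{itemize}
\item[(U1)] (Theorem 4.1, Corollary 4.8.) For $x=(x_n)^\omega$ we have $\sigma_t^{\varphi^\omega}(x)=(\sigma_t^\varphi(x_n))^\omega$ and $\Delta_{\varphi^\omega}^{1/2}x\xi_{\varphi^\omega}=(\Delta_\varphi^{1/2}x_n\xi_\varphi)_\omega$. Here $L^2(M^\omega)$ is viewed inside the ultrapower Hilbert space $L^2(M)_\omega$. Moreover $\Sp(\Delta_{\varphi^\omega})=\Sp(\Delta_\varphi)$.
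\item[(U2)] (Proposition 4.11, Lemma 4.13.) A bounded sequence $(x_n)_n$ is in $\mathcal M^\omega$ if and only if for every $\varepsilon>0$ there are $r>0$ and a bounded sequence $y_n\in M(\sigma^\varphi,[-r,r])$ with $\limo\|x_n-y_n\|_\varphi^\sharp<\varepsilon$.
\item[(U3)] (Propositions 4.29 and 4.35, Lemma 4.36.) $N$ is $\sigma^{\varphi^\omega}$-invariant and $M_\omega=N_{\dot\varphi}$. For $x=(x_n)^\omega\in N$ we have $\|[x,\dot\varphi]\|=\limo\|[x_n,\varphi]\|$. If $M$ is a factor, $\dot\varphi$ does not depend on $\varphi$.
\item[(U4)] (Lemma 5.3.) An algebra that has a state with trivial centralizer is $\C$ or a type III$_1$ factor.
\end{itemize}

Here are some consequences. By (U1) and (U2), if $\pi_n\colon(P,\rho)\to(M,\varphi)$ are state-preserving embeddings that intertwine the modular groups, then so is $a\mapsto(\pi_n(a))^\omega$. If $E_n$ are $\varphi$-preserving conditional expectations and $(x_n)_n\in\mathcal M^\omega$, then $(E_n(x_n))_n\in\mathcal M^\omega$. In particular $B^\omega\subset M^\omega$ for every $\sigma^\varphi$-invariant $B\subset M$. Since $\|\sigma^\varphi_t(y)-y\|_\varphi\le r|t|\,\|y\|_\varphi$ for $y\in M(\sigma^\varphi,[-r,r])$, (U2) also gives
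\begin{equation}\label{eq:equi}
\lim_{\delta\to0}\ \limo\ \sup_{|t|\le\delta}\|\sigma_t^\varphi(x_n)-x_n\|_\varphi=0,\qquad (x_n)_n\in\mathcal M^\omega .
\end{equation}
A bounded sequence with $\limo\|[x_n,\varphi]\|=0$ lies in $\mathcal M^\omega$, by a direct computation. Finally, if $M$ is a factor, (U1) and (U3) give
\begin{equation}\label{eq:S}
\Sp(\Delta_{\dot\varphi})\subset\bigcap_{\psi}\Sp(\Delta_\psi),
\end{equation}
where $\psi$ runs over the states of $M$. So $M$ is of type III if $\dot\varphi$ is not a trace, and of type III$_1$ if $N$ is a type III$_1$ factor.

\subsection{Bicentralizers}

Let $\phi$ be a state on $\widetilde A$ and let $A\subset\widetilde A$ be $\sigma^\phi$-invariant. The relative bicentralizer $\BC(A\subset\widetilde A,\phi)$ is the set of $y\in\widetilde A$ such that $\|[u_j,y]\|_\phi\to0$ for every bounded sequence $u_j\in A$ with $\|[u_j,\phi]\|\to0$. We write $\BC(A,\phi)$ when $\widetilde A=A$. Let $c(\widetilde A)=\widetilde A\rtimes_{\sigma^\phi}\R$, with canonical unitaries $\lambda(t)$. An algebra $A$, not necessarily a factor, is of type III$_1$ if $\cZ(c(A))=\cZ(A)$.

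\begin{theorem}[{Marrakchi \cite[Conjecture C and Theorem E(3)]{Marrakchi}}]\label{thm:Ma}
If $A$ is the tensor product of two von Neumann algebras of type {\rm III}$_1$, then
\[
\BC(A\subset\widetilde A,\phi)\subset\{\lambda(t);\ t\in\R\}''\vee\big(A'\cap c(\widetilde A)\big).
\]
\end{theorem}

\begin{theorem}[{Houdayer--Marrakchi \cite[Theorem C]{HM}}]\label{thm:HM}
If $A$ is a type {\rm III}$_1$ factor with a state $\phi$, then $\BC(A,\phi)=\C$.
\end{theorem}

\subsection{Cardinal Invariants}

Let $\mathcal F_\omega$ be the set of functions $k\colon\N\to\N\cup\{0\}$ with $\limo k(n)=\infty$. Write $k\le_\omega h$ if $\{n;\ k(n)\le h(n)\}\in\omega$. This is a linear preorder. A set $\mathcal K\subset\mathcal F_\omega$ is \emph{coinitial} if every $h\in\mathcal F_\omega$ satisfies $k\le_\omega h$ for some $k\in\mathcal K$. The \emph{lower cofinality} $\lcf(\omega)$ is the least cardinality of a coinitial set. Thus any family of fewer than $\lcf(\omega)$ functions has a lower bound in $\mathcal F_\omega$.

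The cardinal $\lcf(\omega)$ is uncountable. Indeed, given $k_1,k_2,\ldots\in\mathcal F_\omega$, let $h(n)$ be the largest $r\le n$ with $k_i(n)>r$ for all $i\le r$. Then $h\in\mathcal F_\omega$ lies strictly below every $k_i$. Here and later, such a largest $r$ is taken to be $0$ if there is none.

The \emph{character} $\chi(\omega)$ is the least cardinality of a base of $\omega$. The \emph{pseudo-intersection number} $\mathfrak p$ is the least cardinality of a family of subsets of $\N$ whose finite intersections are infinite, but for which no infinite set is contained, up to a finite set, in each member. All three cardinals lie between $\aleph_1$ and $\mathfrak c=2^{\aleph_0}$, and Martin's axiom implies $\mathfrak p=\mathfrak c$.

\section{The Bicommutant of the Asymptotic Centralizer}\label{sec:bicomm}

\begin{theorem}\label{thm:bicomm}
Let $M$ be a factor with separable predual. An element of $M^\omega$ that commutes with $M_\omega$ commutes with $M'\cap M^\omega$.
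\end{theorem}

\begin{corollary}\label{cor:bicomm}
Let $M$ be a factor with separable predual and $N=M'\cap M^\omega$. Then
\[
N=(M_\omega'\cap M^\omega)'\cap M^\omega\quad\text{and}\quad M_\omega'\cap N=\cZ(M_\omega)=\cZ(N).
\]
In particular, $M_\omega$ is a factor if and only if $N$ is, and then it is an irreducible subfactor. If $M_\omega$ is abelian, then $N=M_\omega$.
\end{corollary}

\begin{proof}
The theorem gives the inclusion $\subset$ in the first formula. The reverse inclusion holds because $M\subset M_\omega'\cap M^\omega$. The theorem also gives $M_\omega'\cap N=\cZ(N)$, and $\cZ(N)\subset N_{\dot\varphi}=M_\omega$. The rest follows.
\end{proof}

The proof of the theorem rests on four lemmas. The first is stated in the generality needed in \S\ref{sec:threshold}.

\begin{lemma}\label{lem:diag}
Let $M$ be $\sigma$-finite with $\dens(M)<\lcf(\omega)$. Let $(u^{(j)})_j$ be a bounded sequence in $N$ with $\|[u^{(j)},\dot\varphi]\|\to0$.
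\begin{itemize}
\item[\rm(1)] If $y\in M_\omega'\cap M^\omega$, then $\|[u^{(j)},y]\|_{\varphi^\omega}\to0$.
\item[\rm(2)] If $M_\omega=\C$, then $\|u^{(j)}-\dot\varphi(u^{(j)})\|_{\dot\varphi}\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u\in M$, put $F_n(u)=\|[u,y_n]\|_\varphi$ in case (1), where $y=(y_n)^\omega$. Put $F_n(u)=\|u-\varphi(u)\|_\varphi$ in case (2). In both cases $\limo F_n(u_n)=0$ for every $(u_n)^\omega\in M_\omega$.

Suppose that the conclusion fails. After rescaling and passing to a subsequence, (U3) provides $c>0$ and representatives $u_n^{(j)}\in\Ball(M)$ with
\[
\limo\|[u_n^{(j)},\varphi]\|<1/j,\qquad \limo F_n(u_n^{(j)})>c\qquad(j\in\N).
\]
Let $D$ be a self-adjoint generating subset of $M$ with $|D|<\lcf(\omega)$. For $a\in D$, let $k_a(n)$ be the largest $r\le n$ such that for all $j\le r$,
\[
\|[u_n^{(j)},\varphi]\|<1/j,\qquad F_n(u_n^{(j)})>c,\qquad\|[u_n^{(j)},a]\|_\varphi<1/r.
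\]
For each fixed $r$ these conditions hold on a set in $\omega$, so $k_a\in\mathcal F_\omega$. Choose $k\in\mathcal F_\omega$ with $k\le_\omega k_a$ for all $a\in D$. Put $u_n=u_n^{(k(n))}$, and $u_n=0$ if $k(n)=0$. Along $\omega$ we have $\|[u_n,\varphi]\|\to0$, and $\|[u_n,a]\|_\varphi\to0$ for every $a\in D$. Hence $(u_n)^\omega\in N_{\dot\varphi}=M_\omega$. But $\limo F_n(u_n)\ge c$, a contradiction.
\end{proof}

The next lemma is Golodets' theorem with the spectrum in place of the point spectrum. The argument is that of \cite[Theorem 4.32]{AH}. We write $(R_\lambda,\varphi_\lambda)$ for the Powers factor with its product state.

\begin{lemma}\label{lem:absorb}
Let $M$ be a factor with separable predual. If $\lambda\in(0,1)\cap\Sp(\Delta_{\dot\varphi})$, then $M\cong M\ovt R_\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:S}, $M$ is of type III. By \cite[Theorem XVIII.4.1]{Takesaki}, it suffices to find, for given states $\varphi_1,\dots,\varphi_m$ and $\varepsilon>0$, a nonzero $a\in M$ with
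\[
\|(\Delta_{\varphi_j}^{1/2}-\lambda^{1/2})a\xi_{\varphi_j}\|^2\le\varepsilon\sum_i\varphi_i(a^*a)\qquad(1\le j\le m).
\]
Since $N\xi_{\dot\varphi}$ is a core for $\Delta_{\dot\varphi}^{1/2}$, there is $x=(x_n)^\omega\in N$ with $\|x\|_{\dot\varphi}=1$ and $\|(\Delta_{\dot\varphi}^{1/2}-\lambda^{1/2})x\xi_{\dot\varphi}\|^2<\varepsilon$. By (U3), $\Delta_{\dot\varphi}$ is a restriction of each $\Delta_{\varphi_j^\omega}$. So (U1) gives
\[
\limo\|(\Delta_{\varphi_j}^{1/2}-\lambda^{1/2})x_n\xi_{\varphi_j}\|^2<\varepsilon,\qquad\limo\varphi_j(x_n^*x_n)=1 .
\]
Take $a=x_n$ for a suitable $n$.
\end{proof}

We also need a form of Ocneanu's fast reindexation \cite[\S5]{Ocneanu}.

\begin{lemma}\label{lem:far}
Let $(P,\rho)$ be a finite tensor product of Powers factors with the product state, and let $M\cong M\ovt P$. There is a state $\varphi$ on $M$ with the following property. For every $Q_1\subset M^\omega$ with separable predual, there is an embedding $\iota\colon P\to Q_1'\cap N$ such that
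\[
\sigma_t^{\dot\varphi}\circ\iota=\iota\circ\sigma_t^\rho,\qquad\varphi^\omega(a\,\iota(b))=\varphi^\omega(a)\rho(b)\qquad(a\in Q_1,\ b\in P).
\]
\end{lemma}

\begin{proof}
Write $M=M_0\ovt\bigotimes_{k\ge1}(P,\rho)$ and let $\varphi$ be a product state. Let $\pi_k$ be the embedding of the $k$th copy of $P$. Let $E_k$ be the $\varphi$-preserving expectation onto the algebra generated by $M_0$ and the first $k-1$ copies. Take a strongly$^*$ dense sequence $a^i=(a^i_n)^\omega$ in $\Ball(Q_1)$. Choose $k(n)\ge n$ with $\|E_{k(n)}(a_n^i)-a_n^i\|_\varphi^\sharp<1/n$ for $i\le n$, and put $\iota(b)=(\pi_{k(n)}(b))^\omega$. Since $k(n)\to\infty$, $\iota(b)$ commutes with every $E_k(M)$, hence with $M$. The other properties follow from $a^i=(E_{k(n)}(a_n^i))^\omega$.
\end{proof}

\begin{lemma}\label{lem:relBC}
Let $\phi$ be a state on $Q_1$ and let $Q\subset Q_1$ be $\sigma^\phi$-invariant. Let $P\cong P\ovt P$ be a type {\rm III}$_1$ factor with a state $\rho$. Then
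\[
\BC(Q\ovt P\subset Q_1\ovt P,\ \phi\otimes\rho)\subset(Q'\cap Q_1)\otimes1 .
\]
\end{lemma}

\begin{proof}
Embed $c(Q_1\ovt P)$ into $c(Q_1)\ovt c(P)$ by $\lambda(t)\mapsto\lambda(t)\otimes\lambda(t)$. The dual action of $c(Q_1\ovt P)$ is then the restriction of the dual action on the second leg. By the relative commutant theorem of Connes and Takesaki \cite{CT}, $P'\cap c(P)=\C$. Thus every element of $c(Q_1\ovt P)$ that commutes with $P$ is fixed by the dual action, and so lies in $Q_1\otimes1$. Therefore
\[
(Q\ovt P)'\cap c(Q_1\ovt P)=(Q'\cap Q_1)\otimes1=:C .
\]
The case $Q_1=Q$ shows that $Q\ovt P$ is of type III$_1$. Since $Q\ovt P\cong(Q\ovt P)\ovt P$, Theorem \ref{thm:Ma} applies, and the relative bicentralizer lies in $C\rtimes\R$. Its elements are fixed by the dual action, so they lie in $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bicomm}]
Let $y\in M_\omega'\cap M^\omega$. Recall that $\dot\varphi$ does not depend on $\varphi$.

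\textbf{Case 1.} $\Sp(\Delta_{\dot\varphi})$ is countable. Then $\Delta_{\dot\varphi}$ is diagonalizable, and $N$ is generated by elements $v\neq0$ with $\sigma_t^{\dot\varphi}(v)=\lambda^{it}v$ for some $\lambda>0$. We show that $[y,v]=0$. This is clear if $\lambda=1$. Replacing $y,v$ by their adjoints if necessary, we may assume $\lambda<1$.

By Lemma \ref{lem:absorb}, we can apply Lemma \ref{lem:far} to $P=R_\lambda$ and the algebra $Q_1$ generated by $y$ and $v$. Choose $0\ne w\in P$ with $\sigma_t^\rho(w)=\lambda^{-it}w$. Then $v\iota(w)\in N_{\dot\varphi}=M_\omega$, so
\[
0=\|[y,v\iota(w)]\|_{\varphi^\omega}=\|[y,v]\,\iota(w)\|_{\varphi^\omega}=\|[y,v]\|_{\varphi^\omega}\|w\|_\rho .
\]

\textbf{Case 2.} $\Sp(\Delta_{\dot\varphi})$ is uncountable. Then it contains $\lambda,\mu\in(0,1)$ with $\log\lambda/\log\mu$ irrational. The factor $P=R_\lambda\ovt R_\mu$ is of type III$_1$, and $M\cong M\ovt P$ by Lemma \ref{lem:absorb}. Take $\varphi$ as in Lemma \ref{lem:far} and let $v\in N$. Let $Q$ be generated by the $\sigma^{\varphi^\omega}$-orbit of $v$, and let $Q_1$ be generated by the orbits of $v$ and $y$. Both have separable predual.

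Lemma \ref{lem:far} identifies $Q_1\vee\iota(P)$ with $Q_1\ovt P$, and the restriction of $\varphi^\omega$ with a product state. Under this identification $Q\ovt P$ is a $\sigma^{\dot\varphi}$-invariant subalgebra of $N$. By Lemma \ref{lem:diag}(1), $y$ belongs to $\BC(Q\ovt P\subset Q_1\ovt P,\varphi^\omega)$. By Lemma \ref{lem:relBC}, $y$ commutes with $v$.
\end{proof}

\section{Ueda's Question for Nonseparable Preduals}\label{sec:threshold}

\begin{theorem}\label{thm:threshold}
For an infinite cardinal $\kappa$, the following are equivalent.
\begin{itemize}
\item[\rm(1)] $M_\omega'\cap(M'\cap M^\omega)=\cZ(M_\omega)$ for every $\sigma$-finite von Neumann algebra $M$ with $\dens(M)\le\kappa$.
\item[\rm(2)] The same holds for every $\sigma$-finite factor $M$ with $\dens(M)\le\kappa$.
\item[\rm(3)] $\kappa<\lcf(\omega)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:Ueda}
{\rm(1)} Let $M$ be $\sigma$-finite with $\dens(M)<\max(\mathfrak p,\lcf(\omega))$. If $M_\omega=\C$, then $M'\cap M^\omega=\C$.

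{\rm(2)} There is a $\sigma$-finite type {\rm III}$_1$ factor $M$ with $\dens(M)\le\max(\chi(\omega),\lcf(\omega))\le\mathfrak c$ such that $M_\omega=\C$ and $M'\cap M^\omega$ is the Araki--Woods factor $R_\infty$.
\end{theorem}

In this section we prove the positive statements. The implication (2)$\Rightarrow$(3) of Theorem \ref{thm:threshold} and part (2) of Theorem \ref{thm:Ueda} are proved in \S\ref{subsec:counter}.

\begin{lemma}\label{lem:selfBC}
If $Q$ has separable predual and $\BC(Q,\rho)=Q$, then $Q$ is abelian.
\end{lemma}

\begin{proof}
Let $(Q,\rho)=\int^\oplus(Q_x,\rho_x)\,d\mu(x)$ be the central decomposition, with $\mu$ a probability measure. Choose $a_1=0,a_2,\ldots\in\Ball(Q)$ such that $(a_i(x))_i$ is strongly$^*$ dense in $\Ball(Q_x)$ for almost every $x$. Fix $l$ and put
\[
d_j(x)=\sup\big\{\|[u,a_l(x)]\|_{\rho_x};\ u\in\Ball(Q_x),\ \|[u,\rho_x]\|<1/j\big\}.
\]
Both norms are strongly$^*$ continuous in $u$, so the supremum may be taken over the $a_i(x)$. Hence $d_j$ is measurable.

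Let $u_j(x)$ be the first $a_i(x)$ that satisfies the constraint and attains at least $d_j(x)/2$. This defines $u_j\in\Ball(Q)$ with $\|[u_j,\rho]\|\le1/j$. By hypothesis,
\[
\int d_j^2\,d\mu\le4\|[u_j,a_l]\|_\rho^2\longrightarrow0 .
\]
The $d_j$ decrease, so they tend to $0$ almost everywhere.

Thus for almost every $x$, all the $a_l(x)$ lie in $\BC(Q_x,\rho_x)$. For such $x$ the centralizer of $\rho_x$ is central in the factor $Q_x$, hence trivial. By (U4), $Q_x$ is $\C$ or of type III$_1$. Theorem \ref{thm:HM} excludes the second case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}, {\rm(3)$\Rightarrow$(1)$\Rightarrow$(2)}]
The algebra $C=M_\omega'\cap N$ is $\sigma^{\dot\varphi}$-invariant. Any two of its elements lie in an invariant subalgebra $Q\subset C$ with separable predual. Lemma \ref{lem:diag}(1) gives $\BC(Q,\dot\varphi|_Q)=Q$, so $Q$ is abelian by Lemma \ref{lem:selfBC}. Hence $C$ is abelian. The restriction of $\sigma^{\dot\varphi}$ to $C$ is the modular group of $\dot\varphi|_C$, and is therefore trivial. So $C\subset M_\omega$, that is, $C=\cZ(M_\omega)$. The implication (1)$\Rightarrow$(2) is obvious.
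\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ueda}{\rm(1)}]
We begin as in \cite[Theorem 5.2]{AH}. Suppose that $M_\omega=\C$ and $N\ne\C$. By (U3) and (U4), $N$ is a type III$_1$ factor. Since $N\cong N\otimes M_2(\C)$, it has a state $\psi$ whose centralizer contains a unitary $u$ with $\psi(u)=0$. Any two states of a $\sigma$-finite type III$_1$ factor are approximately unitarily equivalent \cite{CS,HS}. Conjugating $u$, we obtain unitaries $u^{(j)}\in N$ with
\[
\|[u^{(j)},\dot\varphi]\|\to0,\qquad\dot\varphi(u^{(j)})\to0 .
\]
If $\dens(M)<\lcf(\omega)$, this contradicts Lemma \ref{lem:diag}(2).

Assume now that $\dens(M)<\mathfrak p$. Choose representatives $u_m^{(j)}\in\Ball(M)$ and a self-adjoint generating set $D$ with $|D|<\mathfrak p$. For finite $F\subset D$ and $r\in\N$, let $S_{F,r}$ be the set of $(j,m)\in\N^2$ such that
\[
\max_{a\in F}\|[u_m^{(j)},a]\|_\varphi<\tfrac1r,\qquad\|[u_m^{(j)},\varphi]\|<\tfrac1r,\qquad\|u_m^{(j)}-\varphi(u_m^{(j)})\|_\varphi>\tfrac12 .
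\]
These sets are infinite and downward directed, and there are fewer than $\mathfrak p$ of them. So there is an infinite set $\{(j_n,m_n);\ n\in\N\}$ that is contained in each of them up to a finite set. The sequence $(u_{m_n}^{(j_n)})_n$ defines a nonscalar element of $N_{\dot\varphi}=M_\omega$, a contradiction.
\end{proof}

\begin{remark}
Under Martin's axiom, Theorem \ref{thm:Ueda} shows that for every $\omega$ the least density of a counterexample to \eqref{eq:Ueda} is exactly $\mathfrak c$. In particular, the validity of \eqref{eq:Ueda} in density $\aleph_1$ is independent of ZFC. Also, every regular cardinal between $\aleph_1$ and $\mathfrak c$ equals $\lcf(\omega)$ for some $\omega$ \cite[Theorem VI.3.12]{Shelah}. So the threshold in Theorem \ref{thm:threshold} does depend on $\omega$ when the continuum hypothesis fails.
\end{remark}

\section{Fixed Points of Markov Maps as Central Sequences}\label{sec:Fock}

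Let $\varphi$ be a state on $B$. Write $\sigma=\sigma^\varphi$ and $\Omega=\xi_\varphi$, and let $J$ be the modular conjugation. The form
\[
(a\,|\,b):=\langle a\Omega,Jb\Omega\rangle\qquad(a,b\in B)
\]
is bilinear, symmetric and $\sigma$-invariant. For analytic $a$ it satisfies $\varphi(ab)=(\sigma_{-i/2}(a)\,|\,b)$.

A \emph{Markov map} is a normal unital completely positive map $\Phi\colon B\to B$ with $\varphi\circ\Phi=\varphi$. It is a contraction for $\|\cdot\|_\varphi$. We call it \emph{symmetric} (KMS-symmetric) if $(\Phi(a)\,|\,b)=(a\,|\,\Phi(b))$ for all $a,b$. We do not assume that it commutes with $\sigma$.

\begin{theorem}\label{thm:Fock}
Let $(\Phi_\alpha)_{\alpha\in I}$ be a family of symmetric Markov maps on $(B,\varphi)$, with $I$ uncountable. There is a $\sigma$-finite von Neumann algebra $M\supset B$, with a faithful normal conditional expectation onto $B$ and with $\dens(M)\le\max(\dens(B),|I|)$, such that $M'\cap M^\omega$ is the set of $(b_n)^\omega\in B'\cap B^\omega$ satisfying
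\begin{equation}\label{eq:fixed}
\limo\|\Phi_\alpha(\sigma_t(b_n))-\sigma_t(b_n)\|_\varphi=0\qquad(\alpha\in I,\ t\in\R).
\end{equation}
\end{theorem}

We first construct $M$. For $h\in L^1(\R)$ and $z\in\C$, put
\[
\eta_h^\alpha(a)=\int_\R h(t)\,\sigma_t\Phi_\alpha\sigma_{-t}(a)\,dt,\qquad f_z(t)=(2/\pi)^{1/4}e^{-(t-z)^2}.
\]
The maps $\eta_h^\alpha$ are normal, $\overline{f_z}=f_{\bar z}$ on $\R$, and $\|f_0\|_2=1$. Since $\Phi_\alpha$ is completely positive, there is a $B$-$B$-correspondence $X$ generated by vectors $\xi_z^\alpha$ with $B$-valued inner products
\[
\langle\xi_z^\alpha,a\xi_w^\beta\rangle_B=\delta_{\alpha\beta}\,\eta^\alpha_{f_{\bar z}f_w}(a).
\]
As in \cite{Shlyakhtenko}, form the Fock space $\mathcal H=\bigoplus_{m\ge0}X^{\otimes_Bm}\otimes_BL^2(B)$. The algebra $B$ acts normally on it from the left. The creation operators $L_z^\alpha$ of the vectors $\xi_z^\alpha$ satisfy
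\begin{equation}\label{eq:creation}
(L_z^\alpha)^*aL_w^\beta=\delta_{\alpha\beta}\,\eta^\alpha_{f_{\bar z}f_w}(a),\qquad(L_z^\alpha)^*|_{L^2(B)}=0 .
\end{equation}
Put
\[
s_z^\alpha=L_z^\alpha+(L^\alpha_{\bar z+i/2})^*,\qquad\text{so that}\quad(s_z^\alpha)^*=s^\alpha_{\bar z+i/2}.
\]
Let $M$ be generated by $B$ and all the $s_z^\alpha$. Since $\|L_z^\alpha-L_w^\alpha\|=\|f_z-f_w\|_2$, countably many values of $z$ suffice. By induction on the tensor length, $\Omega$ is cyclic for $M$. Compression to $L^2(B)$ is a normal conditional expectation $E\colon M\to B$. We extend $\varphi$ to $M$ as $\varphi\circ E=\langle\,\cdot\,\Omega,\Omega\rangle$.

Faithfulness of this state is an instance of the modular theory in \cite{KW}. We include a direct proof.

\begin{lemma}\label{lem:faithful}
The state $\varphi\circ E$ is faithful on $M$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Fix $\alpha$ and omit it from the notation. Put $\eta_{z,w}=\eta_{f_{z-i/2}f_w}$, so that $E(s_zas_w)=\eta_{z,w}(a)$. We claim that
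\begin{equation}\label{eq:KMS}
\varphi(a\,\eta_{w,z}(b))=\varphi(\eta_{z+i,w}(a)\,b)\qquad(a,b\in B).
\end{equation}
By normality we may assume that $a$ is analytic. Let $h=f_{w-i/2}f_z$ and $g=h(\cdot-i/2)=f_{z+i/2}f_w$. For real $t$ we have $\sigma_t(\eta_g(a))=\eta_{g(\cdot-t)}(\sigma_t(a))$, and the right side is an entire function of $t$. Hence $\sigma_{-i/2}(\eta_g(a))=\eta_h(\sigma_{-i/2}(a))$. The map $\eta_h$ is symmetric for $(\cdot\,|\,\cdot)$, so
\[
\varphi(a\eta_h(b))=(\sigma_{-i/2}(a)\,|\,\eta_h(b))=(\sigma_{-i/2}(\eta_g(a))\,|\,b)=\varphi(\eta_g(a)b).
\]
This is \eqref{eq:KMS}.

\textbf{Step 2.} Let $x=a_0s^{\alpha_1}_{z_1}a_1\cdots s^{\alpha_m}_{z_m}a_m$ with $a_j\in B$. For each $j$ write $x=x_j's^{\alpha_j}_{z_j}x_j''$. By \eqref{eq:creation}, the expectation of a word is a sum over non-crossing pairings of its letters $s$. Sorting the pairings by the partner of the last, respectively the first, letter gives
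\[
E(xs_z^\alpha)=\sum_{\alpha_j=\alpha}E(x_j')\,\eta^\alpha_{z_j,z}(E(x_j'')),\qquad
E(s_z^\alpha x)=\sum_{\alpha_j=\alpha}\eta^\alpha_{z,z_j}(E(x_j'))\,E(x_j'').
\]
With \eqref{eq:KMS} we get $\varphi(xs_z^\alpha)=\varphi(s^\alpha_{z+i}x)$. By normality this holds for all $x\in M$.

\textbf{Step 3.} Let $\mathcal A$ be the set of $y\in M$ for which there is $y'\in M$ with $\varphi(xy)=\varphi(y'x)$ for all $x\in M$. It is an algebra. It contains all the $s_z^\alpha$ and the analytic elements of $B$, so $\mathcal A\Omega$ is dense in $\mathcal H$. If $x\in M$ and $x\Omega=0$, then for $y\in\mathcal A$ and $w\in M$,
\[
\langle xy\Omega,w\Omega\rangle=\varphi(w^*xy)=\varphi(y'w^*x)=0 .
\]
Hence $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fock}]
\textbf{Step 1.} We show that $M'\cap M^\omega\subset B^\omega$. For $C\subset I$, let $M_C$ be generated by $B$ and the $s_z^\beta$ with $\beta\in C$. Let $(x_n)^\omega\in M'\cap M^\omega$. The unit ball of $M$ is strongly metrizable, so there is a countable $C$ with $x_n\in M_C$ for all $n$. Choose $\alpha\notin C$ and put $s=s_0^\alpha$, $L=L_0^\alpha$. Then $L^*L=1$.

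For $x\in M_C$ we have
\[
(L_w^\alpha)^*x\Omega=0\quad(w\in\C),\qquad L^*xL=\eta^\alpha_{f_0^2}(E(x)).
\]
For a word $x$, this follows from \eqref{eq:creation} after moving all annihilation operators to the right. The general case follows by normality. Therefore
\[
L^*[s,x]\Omega=L^*(Lx\Omega-xL\Omega)=x\Omega-\eta^\alpha_{f_0^2}(E(x))\Omega .
\]
The last term lies in $L^2(B)$, and $E(x)\Omega$ is the projection of $x\Omega$ onto $L^2(B)$. So $\|x-E(x)\|_\varphi\le\|[s,x]\|_\varphi$. Applied to the $x_n$, this gives $(x_n)^\omega=(E(x_n))^\omega\in B^\omega$.

\textbf{Step 2.} For $b\in B$ put $q_\alpha(b)=\|b\|_\varphi^2-\operatorname{Re}\varphi(b^*\Phi_\alpha(b))$. Since $\Phi_\alpha$ is a contraction for $\|\cdot\|_\varphi$,
\begin{equation}\label{eq:q}
\tfrac12\|b-\Phi_\alpha(b)\|_\varphi^2\le q_\alpha(b)\le\|b\|_\varphi\|b-\Phi_\alpha(b)\|_\varphi .
\end{equation}
We have $[s_z^\alpha,b]\Omega=L_z^\alpha b\Omega-bL_z^\alpha\Omega$. Expanding the norm with \eqref{eq:creation} gives
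\[
\|[s_z^\alpha,b]\|_\varphi^2=2\int_\R|f_z(t)|^2q_\alpha(\sigma_{-t}(b))\,dt .
\]
Now let $b=(b_n)^\omega\in B^\omega$ and $g_n(t)=q_\alpha(\sigma_{-t}(b_n))\ge0$. These functions are uniformly bounded, and by \eqref{eq:equi} they are uniformly equicontinuous along $\omega$. Hence $g=\limo g_n$ is continuous, and the convergence along $\omega$ is uniform on compact sets. It follows that
\[
\|[s_z^\alpha,b]\|_{\varphi^\omega}^2=2\int_\R|f_z(t)|^2g(t)\,dt .
\]
So $b$ commutes with $s_z^\alpha$ if and only if $g=0$. By \eqref{eq:q}, this is condition \eqref{eq:fixed} for $\alpha$. Together with Step 1, this proves the theorem.
\end{proof}

\section{Prescribed Central Sequence Algebras}\label{sec:real}

\subsection{Algebras with the Haagerup Property}

\begin{theorem}\label{thm:real}
Let $P$ be a von Neumann algebra with separable predual and the Haagerup property, and let $\rho$ be a state on $P$. There is a $\sigma$-finite factor $M$ with $\dens(M)\le\max(\chi(\omega),\lcf(\omega))$ such that
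\[
(M'\cap M^\omega,\dot\varphi)\cong(P,\rho).
\]
Under this isomorphism $M_\omega$ corresponds to $P_\rho$.
\end{theorem}

All injective algebras have the Haagerup property \cite{OT}. We use the property through the following theorem of Caspers and Skalski \cite{CaSk}. For every state $\rho$ on $P$ there are symmetric Markov maps $\Psi_j$ such that the contractions
\[
K_j\colon\Delta_\rho^{1/4}a\xi_\rho\mapsto\Delta_\rho^{1/4}\Psi_j(a)\xi_\rho
\]
are compact and converge strongly to $1$.

\begin{lemma}\label{lem:HAP}
There are symmetric Markov maps $\Theta_j$ $(j\ge1)$ on $(P,\rho)$ such that the contractions $V_j\colon a\xi_\rho\mapsto\Theta_j(a)\xi_\rho$ are compact and converge strongly to $1$.
\end{lemma}

\begin{proof}
Let $g(t)=\pi^{-1/2}e^{-t^2}$ and $\Theta_j=\int g(t)\,\sigma_t^\rho\Psi_j\sigma_{-t}^\rho\,dt$. This is a symmetric Markov map. Analytic continuation gives
\[
V_j=\int_\R g(t-i/4)\,\Delta_\rho^{it}K_j\Delta_\rho^{-it}\,dt .
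\]
The integrand is norm continuous with compact values, so $V_j$ is compact. Since $\int g(t-i/4)\,dt=1$, dominated convergence gives $V_j\to1$ strongly.
\end{proof}

Put also $\Theta_0=\rho(\cdot)1$, so that $V_0$ is the projection onto $\C\xi_\rho$. Let $(B,\varphi)=\bigotimes_{m\in\N}(P,\rho)$, and let $\pi_m\colon P\to B$ be the $m$th embedding. For $k\in\mathcal F_\omega$, the product $\Phi_k=\bigotimes_m\Theta_{k(m)}$ is a symmetric Markov map on $B$. It acts on $L^2(B)$ as $T_k=\bigotimes_mV_{k(m)}$.

Fix a coinitial set $\mathcal K\subset\mathcal F_\omega$, which is necessarily uncountable. Let $M=M(\mathcal K)$ be the algebra that Theorem \ref{thm:Fock} associates with $(\Phi_k)_{k\in\mathcal K}$. Then $\dens(M)\le|\mathcal K|$. Define
\[
\pi\colon P\to B'\cap B^\omega,\qquad\pi(a)=(\pi_n(a))^\omega .
\]
This embedding preserves the states and intertwines the modular groups. For $k\in\mathcal K$,
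\[
\|\Phi_k(\pi_n(a))-\pi_n(a)\|_\varphi=\|\Theta_{k(n)}(a)-a\|_\rho\to0\qquad(n\to\omega).
\]
Hence $\pi(P)\subset N$. Conversely, every $x\in N$ has the form $(x_n)^\omega$ with $x_n\in B$, and \eqref{eq:fixed} gives
\begin{equation}\label{eq:norm}
\limo\|T_kx_n\Omega\|=\|x\|_{\dot\varphi}\qquad(k\in\mathcal K).
\end{equation}

Let $H=L^2(P)$. Separating the $n$th leg, write $L^2(B)=H\otimes H_n'$. For an operator $V$ on $H$, let $V^{(n)}=V\otimes1$ in this decomposition. Let $H'=(H_n')_\omega$. We regard $H\otimes H'$ as a closed subspace of $L^2(B)_\omega$, through $\xi\otimes(\eta_n)_\omega\mapsto(\xi\otimes\eta_n)_\omega$.

\begin{lemma}\label{lem:tight}
For every $x=(x_n)^\omega\in N$, the vector $\zeta=(x_n\Omega)_\omega$ lies in $H\otimes H'$.
\end{lemma}

\begin{proof}
Let $p_i$ be finite rank projections on $H$ increasing to $1$. The projection $(p_i^{(n)})_\omega$ has range $p_iH\otimes H'$. So the projection of $\zeta$ onto $H\otimes H'$ has norm
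\[
c=\sup_i\limo\|p_i^{(n)}x_n\Omega\| .
\]
Since $V_j$ is compact, $\|V_j(1-p_i)\|\to0$ as $i\to\infty$. Therefore $\limo\|V_j^{(n)}x_n\Omega\|\le c$ for each $j$.

Let $h(n)$ be the largest $r\le n$ such that $\|V_j^{(n)}x_n\Omega\|\le c+1/r$ for all $j\le r$. Then $h\in\mathcal F_\omega$. Choose $k\in\mathcal K$ with $k\le_\omega h$. By \eqref{eq:norm},
\[
\|\zeta\|=\limo\|T_kx_n\Omega\|\le\limo\|V_{k(n)}^{(n)}x_n\Omega\|\le c .\qedhere
\]
\end{proof}

The next lemma is a version for measures of Kat\v etov's theorem \cite{Katetov} that a map which fixes $\omega$ is the identity on a set in $\omega$. The colouring is the one used for majority colourings of digraphs in \cite{KOSZW}.

\begin{lemma}\label{lem:Katetov}
Let $\nu_n$ be uniformly bounded positive measures on $\N$ with $\nu_n(\{n\})=0$. If $\limo\nu_n(\N\setminus A)=0$ for every $A\in\omega$, then $\limo\nu_n(\N)=0$.
\end{lemma}

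\begin{proof}
For each $n$ choose a finite set $G_n$, lying entirely below $n$ or entirely above $n$, with $\nu_n(G_n)\ge\frac13\nu_n(\N)$. The same alternative holds for all $n$ in some $A_0\in\omega$. We claim that there is $\gamma\colon\N\to\{0,1\}$ with
\[
\nu_n(\{m\in G_n;\ \gamma(m)\ne\gamma(n)\})\ge\tfrac12\nu_n(G_n)\qquad(n\in A_0).
\]
If the $G_n$ lie below $n$, define $\gamma$ by induction. If they lie above $n$, then for each $r$ we can meet the conditions for $n\le r$ by setting $\gamma=0$ above $r$ and using downward induction. Each condition involves finitely many values of $\gamma$, so compactness of $\{0,1\}^\N$ gives the claim.

One of the two colour classes, say $A$, belongs to $\omega$. For $n\in A\cap A_0$ we have $\nu_n(\N\setminus A)\ge\frac16\nu_n(\N)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Take a coinitial set $\mathcal K_0$ of cardinality $\lcf(\omega)$ and a base $\mathcal B$ of $\omega$ of cardinality $\chi(\omega)$. Put
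\[
\mathcal K=\{k1_A;\ k\in\mathcal K_0,\ A\in\mathcal B\},\qquad M=M(\mathcal K).
\]
The set $\mathcal K$ is coinitial in $\mathcal F_\omega$. We show that $N=\pi(P)$. Let $x=(x_n)^\omega\in N$ with $x_n\in B$.

For finite $F\subset\N$, let $e_F$ be the projection of $L^2(B)$ onto the tensors whose legs lie in $H\ominus\C\xi_\rho$ on $F$ and equal $\xi_\rho$ off $F$. Then $\sum_Fe_F=1$. Given $A\in\omega$, some $k\in\mathcal K$ vanishes outside $A$, and then $T_ke_F=0$ unless $F\subset A$. So \eqref{eq:norm} implies
\[
\limo\sum_{F\not\subset A}\|e_Fx_n\Omega\|^2=0\qquad(A\in\omega).
\]
Define a measure $\nu_n$ on $\N$ by placing the mass $\|e_Fx_n\Omega\|^2$ at the point $\max(F\setminus\{n\})$, for each $F\not\subset\{n\}$. These measures satisfy the hypotheses of Lemma \ref{lem:Katetov}. Therefore
\[
\limo\sum_{F\not\subset\{n\}}\|e_Fx_n\Omega\|^2=0 .
\]
In other words, $x_n\Omega$ lies asymptotically in $H\otimes\C\Omega_n'$, where $\Omega_n'$ is the product vector of $H_n'$. Combined with Lemma \ref{lem:tight}, this shows that $(x_n\Omega)_\omega\in H\otimes\C(\Omega_n')_\omega$. This space is the closure of $\pi(P)\xi_{\varphi^\omega}$. Since $\pi(P)$ is $\sigma^{\varphi^\omega}$-invariant, $x$ equals its conditional expectation onto $\pi(P)$. Hence $N=\pi(P)$.

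Finally, $\cZ(M)\subset M\cap\pi(P)$. An element $\pi(a)$ that lies in $M$ equals the weak limit of $\pi_n(a)$ along $\omega$, which is $\rho(a)1$. So $M$ is a factor. The last assertion follows from (U3).
\end{proof}

\subsection{The Counterexamples}\label{subsec:counter}

By Herman and Takesaki \cite{HT}, $R_\infty$ has a state $\rho$ with trivial centralizer. In the next two proofs we take $(P,\rho)$ to be this pair.

\begin{proof}[Proof of Theorem \ref{thm:Ueda}{\rm(2)}]
Theorem \ref{thm:real} gives a factor $M$ with $N\cong R_\infty$ and $M_\omega\cong P_\rho=\C$. It is of type III$_1$ by \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}, {\rm(2)$\Rightarrow$(3)}]
Let $\mathcal K$ be coinitial with $|\mathcal K|=\lcf(\omega)$, and let $M=M(\mathcal K)$. Then $\dens(M)\le\lcf(\omega)$. Since $\cZ(M)\subset M\cap B^\omega=B$ and $B$ is a factor, $M$ is a factor. We have $\pi(P)\cap M_\omega=\pi(P_\rho)=\C$. So it suffices to show that $\pi(P)$ commutes with $M_\omega$.

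First, the only eigenvectors of $\Delta_\rho$ are the multiples of $\xi_\rho$. Indeed, each eigenspace is the closure of the set of $v\xi_\rho$ with $\sigma_t^\rho(v)=\lambda^{it}v$. For such $v\neq0$, the elements $v^*v$ and $vv^*$ are scalars, and they are equal because they have the same norm. Since $\rho(vv^*)=\lambda\rho(v^*v)$, we get $\lambda=1$ and $v\in\C$.

Now let $x=(x_n)^\omega\in M_\omega$ with $x_n\in B$. By Lemma \ref{lem:tight}, $\zeta=(x_n\Omega)_\omega\in H\otimes H'$. By (U1), $\zeta$ is fixed by $(\Delta_\varphi^{it})_\omega$, which acts on $H\otimes H'$ as $\Delta_\rho^{it}\otimes W_t$ for some unitaries $W_t$. So the positive trace class operator $D$ on $H$ defined by
\[
\operatorname{Tr}(DV)=\langle(V\otimes1)\zeta,\zeta\rangle\qquad(V\in\mathbb B(H))
\]
commutes with all $\Delta_\rho^{it}$. Its eigenspaces for nonzero eigenvalues are finite-dimensional, hence spanned by eigenvectors of $\Delta_\rho$. Thus $D$ is supported on $\C\xi_\rho$, and $\zeta\in\xi_\rho\otimes H'$.

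This means that $x=(E_n(x_n))^\omega$, where $E_n$ is the $\varphi$-preserving expectation of $B$ onto $\bigotimes_{m\ne n}P$. Hence $x$ commutes with $\pi(P)$.
\end{proof}

\begin{remark}
Take $P=M_2(\C)$ and the state with eigenvalues $\frac{\lambda}{1+\lambda},\frac1{1+\lambda}$, where $0<\lambda<1$. Theorem \ref{thm:real} and \eqref{eq:S} give a $\sigma$-finite type III factor with $M'\cap M^\omega\cong M_2(\C)$ and $M_\omega\cong\C^2$. So the equality of centers in Corollary \ref{cor:bicomm} can fail for nonseparable preduals.

In this example $\lambda$ is an eigenvalue of $\Delta_{\dot\varphi}$. However $M\not\cong M\ovt R_\lambda$, because the central sequence algebra of $M\ovt R_\lambda$ is infinite-dimensional. Golodets' criterion is stated for $\sigma$-finite type III factors in the arXiv version of \cite[Theorem 4.32]{AH}. It therefore needs a further hypothesis, such as the separability assumed in \cite{Golodets}. We have used it only in the separable case.
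\end{remark}

\subsection{An Obstruction from Property (T)}

The Haagerup property cannot simply be dropped from Theorem \ref{thm:real}.

\begin{proposition}\label{prop:T}
Let $P$ be a type {\rm II}$_1$ factor with separable predual and property {\rm(T)}, and let $\tau$ be its trace. There is no $\sigma$-finite $M$ with $(M'\cap M^\omega,\dot\varphi)\cong(P,\tau)$.
\end{proposition}

\begin{proof}
Suppose that there is one. Then $N$ lies in the centralizer of $\varphi^\omega$. Apply \cite[Proposition 1]{CJ} to the $N$-bimodule $L^2(M^\omega)$. We obtain a finite set $F\subset N$ and $K>0$ such that
\[
\|[u,a]\|_{\varphi^\omega}\le K\sum_{f\in F}\|[f,a]\|_{\varphi^\omega}\qquad(u\in\Ball(N),\ a\in M^\omega).
\]
Let $X_r=\Ball(M)\cap M(\sigma^\varphi,[-r,r])$. By (U2), every sequence in $X_r$ lies in $\mathcal M^\omega$. Hence for $u=(u_n)^\omega\in\Ball(N)$ and $r\in\N$, the inequality
\begin{equation}\label{eq:T}
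\|[u_n,a]\|_\varphi\le K\sum_{f\in F}\|[f_n,a]\|_\varphi+\frac1r\quad\text{for all }a\in X_r
\end{equation}
holds for all $n$ in a set of $\omega$. Here $f=(f_n)^\omega$.

Take unitaries $u^{(r)}\in N$ that tend weakly to $0$, and a strongly$^*$ dense sequence $(b^i)_i$ in $\Ball(N)$. Choose representatives in $\Ball(M)$. Let $k(n)$ be the largest $r\le n$ such that $u_n^{(r)}$ satisfies \eqref{eq:T} and
\[
\|[u_n^{(r)},\varphi]\|<\tfrac1r,\qquad\|u_n^{(r)}\|_\varphi>\tfrac12,\qquad|\varphi(b_n^iu_n^{(r)})-\dot\varphi(b^iu^{(r)})|<\tfrac1r\quad(i\le r).
\]
Then $k\in\mathcal F_\omega$, and $u=(u_n^{(k(n))})^\omega$ is a nonzero element of $M^\omega$. By \eqref{eq:T} it commutes with every $X_r$, so $u\in N$. But $\dot\varphi(b^iu)=0$ for all $i$, which forces $u=0$, a contradiction.
\end{proof}

\end{document}
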